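\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\sV{\mathsf{V}}
\def\sv{\mathsf{v}}
\def\Rho{\mathsf{P}}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\De{\Delta}
\def\na{\nabla}
\def\wt{\widetilde}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[The gap phenomenon for conformal BGG operators]{The gap phenomenon for conformal BGG operators in Riemannian and Lorentzian signature}
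\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many solutions a tensorial first BGG operator can have on a Riemannian or Lorentzian manifold of high dimension $n$ which is not conformally flat. For all operators whose highest weight avoids two explicit walls, the maximum is attained on one of four homogeneous spaces. For first order operators, such as the conformal Killing operators on symmetric tensors, these are $S^2\times H^{n-2}$ with curvatures $4$ and $-1$, and a plane wave. For operators of higher order they are a product $\C P^2\times H^{n-4}$ and a vacuum plane wave. The Riemannian extremals are locally unique up to duality. On the walls, the same spaces give the first three terms of the submaximal dimension as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Many overdetermined equations of conformal geometry belong to one family, that of \emph{first BGG operators} \cite{CSS,CD}. Let $(M,[g])$ be a smooth connected conformal manifold of dimension $n$. The first BGG operators on tensor bundles are labelled by nonempty Young diagrams $\la=(\la_0\geq\la_1\geq\la_2\geq\dots)$. The operator $D_\la$ acts on weighted trace-free tensors of the shape $(\la_1,\la_2,\dots)$ and has order $d+1$, where
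$$d:=\la_0-\la_1.$$
Its solutions are almost Einstein scales for $\la=(1)$, conformal Killing fields for $\la=(1,1)$, and conformal Killing forms for longer columns. For $\la=(k,k)$ they are the trace-free conformal Killing tensors of valence $k$, i.e.\ the polynomial first integrals of null geodesics.

Let $\sv_\la(m)$ be the dimension of the $O(m)$-module $\sV_\la(m)$ of trace-free tensors of the shape $\la$. For large $m$ it is a polynomial in $m$ of degree $|\la|$, the number of boxes. One has $\dim\ker D_\la\leq\sv_\la(n+2)$, with equality on the flat model. The \emph{submaximal dimension} $\mathfrak S_\la(n)$ is the largest value of $\dim\ker D_\la$ on manifolds of a given signature which are not conformally flat.

For conformal Killing fields, this number was found by Kruglikov and The \cite{KT} in signatures $(p,q)$ with $p,q\geq2$, and by Doubrov and The \cite{DT} in Riemannian and Lorentzian signature. The latter two cases need separate methods, because the most degenerate Weyl tensors are not real there. For almost Einstein scales, \v Silhan and Gregorovi\v c \cite{SG} obtained the values $n-3$ and $n-2$ in these two signatures, and they posed the problem for general first BGG operators. Solution spaces have been computed on various homogeneous examples, including conformal Killing $2$-tensors on four-dimensional plane waves \cite{GZ1,GZ2}. See also \cite{HMS,MN} for Killing and conformal Killing tensors on products.

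We treat all $\la$ simultaneously, in Riemannian and Lorentzian signature, for $n$ large. The answer is governed by four \emph{models}, to each of which we attach a number $c$:
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|l|c}
\text{signature}&\text{order of }D_\la&\text{model}&c\\ \hline
\text{Riemannian}&1&S^2(4)\times H^{n-2}&3\\
\text{Riemannian}&\geq2&\C P^2\times H^{n-4}&5\\
\text{Lorentzian}&1&2\,du\,dv+\frac{3}{4u^2}\,x_1^2\,du^2+\sum_{i=1}^{n-2}dx_i^2&3\\
\text{Lorentzian}&\geq2&2\,du\,dv+\frac{3}{4u^2}(x_1^2-x_2^2)\,du^2+\sum_{i=1}^{n-2}dx_i^2&4
\end{array}
$$
Here $S^2(4)$ has curvature $4$, the hyperbolic spaces have curvature $-1$, the Fubini--Study metric is scaled to $\Ric=3g$, and $u>0$. We write $\mathfrak M_\la(n)$ for $\dim\ker D_\la$ on the relevant model. We call $\la$ \emph{generic} if
$$\la_1-\la_2\geq2\qquad\text{or}\qquad\la_0>\la_1>\la_2.$$

\begin{theorem}\label{main}
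Fix $\la$ and consider either Riemannian or Lorentzian signature.
\begin{enumerate}
\item If $\la$ is generic, there is $n_0(\la)$ such that $\mathfrak S_\la(n)=\mathfrak M_\la(n)$ for all $n\geq n_0(\la)$.
\item If $\la$ is generic, $n\geq n_0(\la)$, and a Riemannian manifold attains this value, then it is locally conformal to the model or to its dual symmetric space on an open dense subset of the set where the Weyl tensor is nonzero.
\item For every $\la$, as $n\to\infty$,
$$\mathfrak S_\la(n)=\mathfrak M_\la(n)+O(n^{|\la|-3})=\sv_\la(n+2-c)+O(n^{|\la|-2}).$$
\end{enumerate}
\end{theorem}

For $|\la|\leq2$ the first error term in (3) eventually vanishes, and we recover for large $n$ the values of \cite{DT} and those of \cite{SG} for almost Einstein scales. The two models for higher order belong to the families of examples constructed in \cite{SG}. All members of such a family have equally many almost Einstein scales, but a generic operator distinguishes between them.

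Since the models are homogeneous, computing $\mathfrak M_\la(n)$ is an algebraic problem, cf.\ \cite{GZ1}. We carry it out in the most classical case.

\begin{corollary}\label{ckt}
Let $k\geq2$ and $n\geq n_0((k,k))$. A Riemannian $n$-manifold which is not conformally flat has at most
$$\sum_{i+2j\leq k}\sv_{(k-i,\,k-i-2j)}(n-1)\sum_{b=0}^{i+j}(2b+1)\bigl(\min\{b,i,j,i+j-b\}+\chi_{i-b}\bigr)$$
linearly independent trace-free conformal Killing tensors of valence $k$, and this bound is sharp. Here $i,j\geq0$, and $\chi_a=0$ for positive odd $a$, $\chi_a=1$ otherwise. For $k=2$ the bound is
$$\tfrac1{12}(n-4)(n-1)n(n+1)+\tfrac12(7n^2-13n+10).$$
\end{corollary}

The article is organized as follows. In Section \ref{s.conf} we rewrite $D_\la\si=0$ as an ODE along complex null geodesics. In Section \ref{s.prod} we use this to count solutions on the product of a manifold of small dimension with a space form. The first three terms of the count are controlled by a few equations on a cone, and these equations do not depend on $\la$. In Section \ref{s.upper} we show, by restricting the curvature to complex isotropic subspaces, that only such products can compete with the models. The optimal small factors are found in Section \ref{s.examples}.

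\section{Conformal geometry and BGG operators}\label{s.conf}

\subsection{Notation}
From now on $\la=(\la_0,\dots,\la_l)$ is fixed and padded with zeros so that $l\geq2$. The dimension $n$ is large in terms of $\la$, and all implied constants depend only on $\la$. We denote by $R$, $W$ and $\Rho$ the curvature, Weyl and Schouten tensors, and by $g\odot Q$ the Kulkarni--Nomizu product. We put $\ker R=\{z\mid R(z,\cdot,\cdot,\cdot)=0\}$. Tangent spaces are complexified when needed, and \emph{isotropic} means totally isotropic.

We use the following facts of classical invariant theory \cite{GW}, valid for large $n$ and $N$.
\begin{itemize}
\item A trace-free tensor of the shape $(\la_1,\dots,\la_l)$ is the same as a polynomial function of an isotropic tuple $(e_1,\dots,e_l)$ which has degree $\la_i$ in $e_i$ and is unchanged if a multiple of $e_j$ is added to $e_i$, $j<i$. In particular, $W$ is determined by the values $R(a,b,a,b)$ on isotropic pairs.
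\item Let $y_0,\dots,y_l$ be the first coordinates in a Witt basis of $\C^N$. Every $SO(N)$-highest weight vector among polynomials in $l+1$ vectors of $\C^N$ is a polynomial in their scalar products and their coordinates $y_0,\dots,y_l$.
\item For fixed $m$, the restriction of $\sV_\la(N+m)$ to $O(N)$ contains only modules $\sV_\mu(N)$ with $\mu\subseteq\la$, with bounded multiplicities. The multiplicity is $1$ for $\mu=\la$ and $m$ for $|\mu|=|\la|-1$.
\end{itemize}
We write $\la-\ep_i$ for $\la$ with a box removed from the $i$th row, and put $\sv_\mu=0$ if $\mu$ is not a diagram. With $\sv^-_\la:=\sum_i\sv_{\la-\ep_i}$, the last fact gives
\begin{equation}\label{branch}
\sv_\la(N+m)=\sv_\la(N)+m\,\sv_\la^-(N)+O(N^{|\la|-2}).
\end{equation}

\subsection{Tractor calculus along null geodesics}
For a function $P(\tau)$, let
$$\cL_P=\partial_\tau^{d+1}+\tbinom{d+2}{3}P\,\partial_\tau^{d-1}+\dots$$
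be the monic operator whose kernel is spanned by the products of $d$ solutions of $\rho''+P\rho=0$. For $d=0$ this is $\partial_\tau$. Derivatives along geodesics with a parallel frame are tensorial expressions. Therefore they make sense for complex vectors, and complex geodesics may be understood as formal power series. The next proof uses the parallel tractor plane along a null geodesic, cf.\ \cite{GST}.

\begin{proposition}\label{ode}
We have $D_\la\si=0$ if and only if $\cL_{\Rho(e_1,e_1)}\,\si(e_1,\dots,e_l)=0$ along every complex null geodesic with velocity $e_1$, for all parallel isotropic tuples $(e_1,\dots,e_l)$.
\end{proposition}

\begin{proof}
Recall from \cite{CSS,CD} that $\si$ is the projecting part of a unique tractor $T$ of the shape $\la$ with $\partial^*\na T=0$, where $\partial^*$ is the Kostant codifferential. The section $D_\la\si$ is the class of $\na T$ in $\ker\partial^*/\operatorname{im}\partial^*$, and this quotient is the irreducible bundle of the shape $(\la_0+1,\la_2,\dots,\la_l)$.

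Fix a scale. Let $E_0$ be the canonical null tractor and $E_i$ the standard tractor with $e_i$ in the middle slot. Along the geodesic, $E_0'=E_1$ and $E_i'=-\Rho(e_1,e_i)E_0$, see \cite{BEG}. View $T$ as a polynomial in $E_0,\dots,E_l$ and put $T_j=(E_1\cdot\partial_{E_0})^jT$. Then $T_0=\si$ and $T_{d+1}=0$. No $T_j$ changes if a multiple of $E_k$ is added to $E_i$ with $k<i$ and $i\geq2$. Hence
\begin{equation}\label{recursion}
T_j'=T_{j+1}-j(d-j+1)\Rho(e_1,e_1)T_{j-1}+(\na_{e_1}T)_j.
\end{equation}

The map $\psi\mapsto\psi(e_1)_j$ sends tractor-valued $1$-forms equivariantly to trace-free tensors of the shape $(\la_1+j+1,\la_2,\dots,\la_l)$. It kills $\operatorname{im}\partial^*$. Indeed, the value of $\partial^*(\al\wedge\beta\otimes T')$ on $e_1$ is a multiple of $\gamma\cdot T'$ with $\gamma=\al(e_1)\beta-\beta(e_1)\al$. Since $\gamma(e_1)=0$, the action of $\gamma$ kills $E_0,E_1$ and sends the other $E_i$ to multiples of $E_0$.

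Consequently, the last term of \eqref{recursion} is zero for $j<d$ and is a constant multiple of $D_\la\si$ for $j=d$. Eliminating $T_1,\dots,T_d$, we find that $\cL_{\Rho(e_1,e_1)}\si$ is a constant multiple of $D_\la\si$. The constant is nonzero because the former operator has nonzero symbol.
\end{proof}

\subsection{Formal solutions and Penrose limits}
Let $s(g,o)$ be the dimension of the space of formal power series solutions of $D_\la\si=0$ at a point $o$. It depends only on the complexified formal conformal structure at $o$. Solutions are parallel sections of a prolongation connection \cite{BCEG}. Thus $\dim\ker D_\la\leq s(g,o)$ for every $o$, with equality on simply connected analytic manifolds such as the models. The lowest order term of a formal solution is a polynomial solution of the flat equation. So the associated graded space of the formal solutions embeds in $\sV_\la(n+2)$.

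A \emph{plane wave} is a metric
$$g_S=2\,du\,dv-\langle S(u)x,x\rangle\,du^2+|dx|^2$$
with a symmetric matrix $S(u)$. Its \emph{axis} is the geodesic $x=v=0$. If $\rho''+s_0\rho=0$ for a function $s_0(u)$, then the coordinates $\int\rho^{-2}du$, $x/\rho$ and $v+\rho'|x|^2/(2\rho)$ give
\begin{equation}\label{wavechange}
\rho^{-2}g_S=g_{\wt S},\qquad\wt S=\rho^4(S-s_0).
\end{equation}
In particular, M\"obius transformations of $u$ are induced by conformal maps, under which $S\,du^2$ transforms as a quadratic differential.

The next lemma is the usual hereditary property of Penrose limits \cite{Pe,Ge,BFP}.

\begin{lemma}\label{penrose}
If $M$ is Lorentzian and not conformally flat, there is a plane wave $g_S$ with $S$ nowhere scalar such that $\dim\ker D_\la\leq s(g_S,o)$ at all points $o$ of its axis.
\end{lemma}

\begin{proof}
Real null vectors are Zariski dense in the complex null cone. Hence $R(a,b,a,b)\neq0$ for some isotropic pair with $a$ real. Take null Fermi coordinates $u,x,v$ along a short geodesic with velocity $a$, and give them the weights $0,1,2$. The lowest weight part of $g$ is $g_S$, where $S$ is the Jacobi operator on $a^\perp/a$ \cite{BFW}. The lowest weight parts of the solutions for $g$ are formal solutions for $g_S$, and they span a space of the same dimension.
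\end{proof}

\section{Products with a space form}\label{s.prod}

\subsection{The cone}
Let $g$ be the product of a metric $g_0$ on a manifold $M_0$ of bounded dimension $j$ with a space form of curvature $-\ka$ and dimension $N=n-j$. We use a variant of the cone construction of \cite{GL}. Let $C$ be the manifold of dimension $j+2$ with the metric and vector fields
$$g_C=2\,dr\,dt-\ka\,dt^2+r^2g_0,\qquad X=r\partial_r+t\partial_t,\qquad I=\partial_t.$$
Then $\na X=\mathrm{Id}$, $\na I=0$ and $|X|^2=2rt-\ka t^2$. The curvature of $C$ annihilates $X$ and $I$. On $TM_0$ it equals $r^2R_0$, where $R_0$ is the curvature of $g_0$ minus the tensor of constant curvature $\ka$. All objects on $C$ will be formal power series at a point with $r=1$, $t=0$.

In $C\times\C^N$ put $E_0=X+y$, where $y$ is the position vector of $\C^N$. The null cone $|E_0|^2=0$ is the bundle of metrics of $[g]$, and its section $r=1$ carries the metric $g$. A section $\si$ is the same as a function $F$ of a point of the null cone and of vectors $E_1,\dots,E_l$ such that $(E_0,\dots,E_l)$ is isotropic. This function has degree $\la_i$ in $E_i$ and is unchanged if a multiple of $E_k$ is added to $E_i$, $k<i$. The degree in $E_0$ refers to moving the point along its ray with the other vectors parallel.

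\begin{lemma}\label{coneode}
We have $D_\la\si=0$ if and only if $\cL_PF=0$ along all geodesics of $C\times\C^N$ with velocity $E_1$ and parallel $E_2,\dots,E_l$, where $P=\frac1{n-2}\Ric_C(E_1,E_1)$.
\end{lemma}

\begin{proof}
Such a geodesic stays in the null cone. Choose a section of the cone containing it. The curve is an affinely parametrized null geodesic of the induced metric $g'$. The projections of the $E_i$ along $E_0$ to this section are parallel modulo $E_1$. The shape operator of the null normal $E_0$ is the identity, up to sign. By the Gauss equation, the curvature of $g'$ thus differs from the ambient one by $g'\odot A$, where $A$ is the other component of the second fundamental form. Since the curve is an ambient geodesic, $A(E_1,E_1)=0$. As the ambient curvature annihilates $E_0$, we obtain $\Rho'(E_1,E_1)=P$. Now apply Proposition \ref{ode} to $g'$.
\end{proof}

We need the following data of $C$.
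\begin{itemize}
\item $p_C$ is the dimension of the space of parallel vector fields.
\item $k_C$ is the dimension of the space $\cK$ of Killing fields $K$ with $\na_XK=K$.
\item $q_C$ is the dimension of the space $\cQ$ of functions $f$ with $Xf=2f$ which are polynomials of degree at most two along all geodesics.
\item $C$ is \emph{tame} if $\na\beta$ is parallel for every vector field $\beta$ which satisfies $\na_X\beta=\beta$, and $\beta''=0$ along all geodesics.
\end{itemize}

\subsection{Counting solutions}
The group $O(N)$ acts on the formal solutions at $y=0$. For a diagram $\mu=\la-\nu$, let $m(\nu)$ be the multiplicity of $\sV_\mu(N)$.

\begin{proposition}\label{mult}
Assume that $d=0$ or that $C$ is Ricci flat. Whenever $\la-\nu$ is a diagram, the following holds.
\begin{itemize}
\item[(a)] $m(0)=1$ and $m(\ep_i)=p_C$.
\item[(b)] $m(2\ep_0)=q_C$ and $m(2\ep_1)=q_C$. Further, $m(\ep_0+\ep_1)$ is $k_C$ if $d=0$, and $k_C+q_C$ if $d>0$.
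\item[(c)] For the other $\nu$ with $|\nu|=2$, $m(\nu)$ is at least the number of independent parallel $2$-tensors on $C$, with equality if $C$ is tame. Here we count only symmetric tensors if the two removed boxes lie in one row, and only skew ones if they lie in one column.
\end{itemize}
If instead $d>0$ and $C$ is not Ricci flat, then $m(0)=0$.
\end{proposition}

\begin{proof}
Let $F$ be a highest weight vector of weight $\mu$, and put $Y_{ik}=dy_i(E_k)$ for $0\leq i,k\leq l$. By isotropy, the scalar products of the $\C^N$-components of the $E_i$ are determined by their $C$-components. Hence $F$ is a polynomial in $Y$ whose coefficients depend on the point $\xi\in C$ and on the $C$-components of $E_1,\dots,E_l$. These variables are subject to no relations.

Let $\De_i$ be the leading principal minor of $Y$ of size $i+1$, and $\De_\mu=\prod_i\De_i^{\mu_i-\mu_{i+1}}$. Let $\wt E_i$ be the $C$-component of the unique vector in $E_i+\spn(E_0,\dots,E_{i-1})$ killed by $dy_0,\dots,dy_{i-1}$. The function $F$ is invariant under triangular column operations and, being a highest weight vector, also under triangular row operations on $Y$. Gaussian elimination gives
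\begin{equation}\label{gauss}
F=\De_\mu\,\varphi(\xi;\wt E_1,\dots,\wt E_l),\qquad\varphi:=F|_{Y=\mathrm{Id}}.
\end{equation}
Here $\varphi$ is a tensor field on $C$, of degree $\nu_i$ in $\wt E_i$, with $\na_X\varphi=\nu_0\varphi$.

Consider a geodesic as in Lemma \ref{coneode}. Its projection $\xi(\tau)$ is an arbitrary geodesic of $C$, and $X(\tau)=X(0)+\tau\dot\xi$ in a parallel frame. The minors $\De_i$ with $i\geq1$ are constant, and the vectors $\wt E_i$ with $i\geq2$ are parallel. Moreover, $\De_0=a+b\tau$ with arbitrary $a,b$, and $\wt E_1=Z/\De_0$. Here $Z=a\dot\xi-bX(0)$ is a parallel vector in the plane $\Pi=\spn(X,\dot\xi)$.

If $\nu=0$, the equation says that $\cL_P$ annihilates $\varphi,\tau\varphi,\dots,\tau^d\varphi$. Their Wronskian is a nonzero multiple of $\varphi^{d+1}$, and it is constant since $\cL_P$ has no term of order $d$. So $\varphi$ is constant. If it is nonzero, then $\cL_P=\partial_\tau^{d+1}$, which for $d>0$ forces $P=0$. This proves both claims about $m(0)$.

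Now let $\cL_P=\partial_\tau^{d+1}$. The equation becomes
\begin{equation}\label{star}
(a+b\tau)^{d-\nu_0}\,\varphi(\xi(\tau);Z,\wt E_2,\dots,\wt E_l)\ \text{ is a polynomial in $\tau$ of degree}\leq d.
\end{equation}
If $\nu_0\leq d$, this is equivalent to
\begin{equation}\label{starstar}
\varphi(\xi(\tau);Z,\wt E_2,\dots,\wt E_l)\ \text{ is a polynomial of degree}\leq\nu_0\text{ for all parallel }Z\in\Pi.
\end{equation}
Indeed, $a=0$ gives \eqref{starstar} for $Z=X(0)$, and moving the origin of the geodesic gives it for all $Z=X(\tau_0)$. For $|\nu|\leq2$, the only case with $\nu_0>d$ is $\nu=\ep_0+\ep_1$, $d=0$. In that case \eqref{star} says that $\varphi\in\cK$.

(a) For $\nu=\ep_0$, condition \eqref{starstar} says that $d\varphi$ is parallel. For $\nu=\ep_i$ with $i\geq2$, it says that $\varphi$ is parallel. For $\nu=\ep_1$, the function $\varphi(X)$ is affine along geodesics, with derivative $\varphi(\dot\xi)$. So $\varphi=d(\varphi(X))$ is parallel.

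(b) For $\nu=2\ep_0$ the condition is $\varphi\in\cQ$. For $\nu=2\ep_1$ it says that $f=\varphi(X,X)\in\cQ$ and $\varphi=\frac12\na df$. For $\nu=\ep_0+\ep_1$ and $d>0$, it says that $\varphi(\xi(\tau);Z)$ is a constant bilinear form on $\Pi$ evaluated on $(X(\tau),Z)$. Its symmetric and skew parts give the unique decomposition
\begin{equation}\label{split}
\varphi=\tfrac12df+K,\qquad f=\varphi(X)\in\cQ,\quad K\in\cK.
\end{equation}

(c) If $\nu_0=\nu_1=0$, then $\varphi$ is parallel. Let $i\geq2$. If $\nu=\ep_0+\ep_i$, then $\beta=\varphi$ is as in the definition of tameness. If $\nu=\ep_1+\ep_i$, the same holds for $\beta=\varphi(X,\cdot)$, and $\varphi=\na\beta$. So, for tame $C$ and $\nu=\ep_i+\ep_k$, we get $F=\De_\mu B(\wt E_i,\wt E_k)$ with $B$ parallel, where $\wt E_0=X$. Conversely, on any $C$, every parallel $B$ satisfies \eqref{starstar}.

It remains to see which of these $\varphi$ make \eqref{gauss} polynomial in $Y$. The expressions $\De_{i-1}\wt E_i$ and $\De_{i-1}\wt E_i\wedge\wt E_{i+1}$ are polynomial, with $\De_{-1}=1$. So $\De_\mu$ clears the denominators unless the two boxes lie in one column, say in rows $i$ and $i+1$. In that case $\De_i$ does not divide $\De_\mu$. On $\De_i=0$, the vector $\De_i\wt E_{i+1}$ is a generically nonzero multiple of $\wt E_i$. Hence polynomiality is equivalent to skew symmetry. For $i=0$ this means $\langle K,X\rangle=0$, which holds for all $K\in\cK$.
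\end{proof}

By (a) and \eqref{branch}, under the assumption of the proposition,
\begin{equation}\label{twoterms}
s(g,o)=\sv_\la(N+p_C)+O(n^{|\la|-2}).
\end{equation}

\begin{corollary}\label{compare}
Let $g,g'$ be two such products with the same $j$, whose cones $C,C'$ are Ricci flat if $d>0$. Assume that $C$ is tame, and that the cones have equally many parallel vectors, parallel symmetric $2$-tensors and parallel $2$-forms. Then
$$s(g',o')-s(g,o)\geq A_\la(N)(k_{C'}-k_C)+B_\la(N)(q_{C'}-q_C)-O(n^{|\la|-3}).$$
Here $A_\la,B_\la$ are polynomials, nonnegative for large $N$. Both have degree exactly $|\la|-2$ if $\la$ is generic.
\end{corollary}

\begin{proof}
Take $A_\la=\sv_{\la-\ep_0-\ep_1}$ and $B_\la=\sv_{\la-2\ep_0}+\sv_{\la-2\ep_1}$, and add $A_\la$ to $B_\la$ if $d>0$. The multiplicities with $|\nu|\geq3$ are bounded by those in $\sV_\la(n+2)$.
\end{proof}

\subsection{Quadratic functions}
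Along a geodesic of $C$, write the Jacobi equation as $J''=-SJ$.

\begin{lemma}\label{jacobi}
\begin{itemize}
\item[(a)] If $f\in\cQ$, then $d(If)$ is parallel, and $\al=\na f$ satisfies
\begin{equation}\label{alpha}
3\al''=S\al,\qquad\al'''=-S\al',\qquad S'\al+4S\al'=0.
\end{equation}
\item[(b)] Assume that, for $f\in\cQ$ and $K\in\cK$, the relation $\na f-6K\in\ker R$ implies $\na f\in\ker R$. Then $C$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $If$ is quadratic along geodesics and homogeneous of degree one. Contracting $\na_{(a}\na_b\na_{c)}If=0$ with $X$ gives $\na d(If)=0$. By varying the geodesic, $\langle\al,J\rangle$ is quadratic for every Jacobi field $J$. Its third derivative is
$$\langle3\al''-S\al,J'\rangle+\langle\al'''-3S\al'-S'\al,J\rangle.$$
The vanishing of both coefficients is equivalent to \eqref{alpha}.

(b) Let $\beta$ be as in the definition, and write $\beta=\frac12\na f+K$ as in \eqref{split}. Since $K''=-SK$, we have $0=6\beta''=S(\na f-6K)$ for all geodesics. By the Bianchi identity, $\na f-6K\in\ker R$. So $\beta\in\ker R$ by assumption. Both the symmetric and the skew part of $\na_a\na_b\beta$ therefore vanish.
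\end{proof}

\section{The upper bound and reduction to products}\label{s.upper}

\subsection{Curvature on isotropic subspaces}
For an isotropic subspace $U\subseteq T_oM\otimes\C$, let $\varrho(U)$ be the codimension of $\ker(R|_U)$ in $U$. Terms $g\odot Q$ do not contribute to $R|_U$. Consider the condition
\begin{equation}\label{dagger}
\begin{gathered}
\text{for each $z\in\ker(R|_U)$ there is $\rho\in\C$ such that}\\
(\na_aR)(z,\cdot,\cdot,\cdot)+\rho R(a,\cdot,\cdot,\cdot)=0\ \text{ on $U$, for all $a\in U$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{bound}
Let $g$ be a metric of any signature.
\begin{itemize}
\item[(a)] If $\dim U\leq20$ and $R|_U\neq0$, then
$$s(g,o)\leq\sv_\la(n+2)-\bigl(\varrho(U)+1\bigr)\,\sv^-_\la(n-2\dim U).$$
If \eqref{dagger} fails, then $\varrho(U)+1$ can be replaced by $\varrho(U)+\frac32$.
\item[(b)] Let $d>0$ and $R=R_0+g\odot Q$ at $o$, where $R_0$ is supported on a nondegenerate subspace of dimension at most four. If $R_0$ is not Ricci flat, then $s(g,o)=O(n^{|\la|-1})$.
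\end{itemize}
\end{proposition}

\begin{proof}
In normal coordinates $x$ we have $g=\delta+h_2+h_3+\dots$, where $\delta$ is flat. The homogeneous terms $h_2,h_3$ have linearized curvatures $R$ and $\na_xR$. Trivialize the bundles by the frame $(\delta^{-1}g)^{-1/2}$. For a polynomial perturbation $h$ of $\delta$, the derivative of $D_\la$ in the direction $h$ defines a linear map $\ob(h)$ from the space $\sV=\sV_\la(n+2)$ of flat solutions to the cokernel of the flat operator. It is linear in $h$ and $O(n,\C)$-equivariant.

If $\si_0+\si_1+\dots$ is a formal solution, split into terms of consecutive degrees, then $\si_0,\si_1\in\sV$ and
\begin{equation}\label{block}
\ob(h_2)\si_0=0,\qquad\ob(h_3)\si_0+\ob(h_2)\si_1=0.
\end{equation}
The pair $(0,\si_0)$ satisfies \eqref{block} too. Hence $2s(g,o)\leq b(h_2,h_3)$, where $b(h_2,h_3)$ is the dimension of the solution space of \eqref{block} in $\sV\oplus\sV$.

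(a) The function $b$ is upper semicontinuous and $O(n,\C)$-invariant. It is also unchanged if $h_2$ and $h_3$ are multiplied by independent nonzero constants. Write $\C^n=U\oplus U^*\oplus\C^N$. Pull $h_i$ back by $\operatorname{diag}(\epsilon^{-1},\epsilon,1)$, multiply it by $\epsilon^{i+2}$ and let $\epsilon\to0$. This replaces $h_i$ by its restriction to $U$, extended by the projection to $U$, and does not decrease $b$.

Now consider the metric $\delta+\eta(h_2+\theta h_3)$ over the ring $\Lambda=\C[\eta,\theta]/(\eta^2,\theta^2)$. Equation \eqref{block} says exactly that $\si_0+\theta\si_1$ is the reduction modulo $\eta$ of a solution for this metric. The metric is the product of a Ricci flat metric on $U\oplus U^*$ with the flat space $\C^N$. Lemma \ref{coneode} is a differential identity, so it holds over $\Lambda$, and so does the proof of Proposition \ref{mult}(a). By complete reducibility, highest weight vectors lift to highest weight vectors. Those of weight $\la-\ep_i$ therefore come from parallel vector fields on the cone over $\Lambda$.

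Modulo $\eta$, such a field is a parallel field of the flat cone with coefficients in $\C[\theta]/(\theta^2)$. At $r=1$, its component tangent to $U\oplus U^*$ is $w_0+\theta w_1+(\rho_0+\theta\rho_1)x$. It must be annihilated by $(R+\theta\na_xR)|_U$. With all vectors projected to $U$, this means
$$w_0,w_1\in\ker(R|_U),\qquad\rho_0=0,\qquad(\na_xR)(w_0,\cdot,\cdot,\cdot)+\rho_1R(x,\cdot,\cdot,\cdot)=0\ \text{ on }U.$$
These are at least $2\varrho(U)+2$ independent linear conditions, and at least one more if \eqref{dagger} fails. So every $\sV_{\la-\ep_i}(N)$ loses at least this many copies in comparison with $\sV\oplus\sV$.

(b) Rescale $g$ so that $Q=0$ at $o$. Then $\delta+\eta h_2$ is a product with a flat factor of dimension $N\geq n-4$, and its cone is not Ricci flat. The Wronskian argument in Proposition \ref{mult}, applied over $\C[\eta]/(\eta^2)$ with $\varphi\equiv1$ modulo $\eta$, shows that $\ker\ob(h_2)$ does not contain $\sV_\la(N)$. Thus $s(g,o)\leq\sv_\la(n+2)-\sv_\la(N)$.
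\end{proof}

The next lemma converts information about complex isotropic subspaces into a real normal form.

\begin{lemma}\label{support}
Let $R$ be an algebraic curvature tensor on Euclidean $\R^n$ with $W\neq0$. Assume that $j:=\max_U\varrho(U)$ is at most four. Then $R=R_0+g\odot Q$, where $R_0$ is real and $\ker R_0$ has codimension $j$.
\end{lemma}

\begin{proof}
All subspaces $U$ below are isotropic and of bounded dimension. Call $U$ \emph{full} if $\varrho(U)=j$, and put
$$L(U)=U+\spn\{R(a,b)e\mid a,b,e\in U\}.$$
Then $\varrho(U)$ is the rank of the pairing of $U$ with $L(U)$. We claim that
\begin{equation}\label{L}
L(U')\cap U^\perp=U'\quad\text{and}\quad L(U')=L(U)+U'\qquad\text{if $U$ is full and $U\subseteq U'$.}
\end{equation}
Let $z\perp U'$ be null and put $U''=U'+\C z$. Since $j$ is maximal, $U''=U+\ker(R|_{U''})$. So every element of $L(U')\cap U^\perp$ is orthogonal to $z$. Such vectors $z$ span $U'^\perp$, which proves the first equality. The second follows, because $L(U)$ and $L(U')$ have the same $j$-dimensional image in $U^*$.

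A complement of $\ker(R|_U)$ in a full subspace $U$ is full. So there is a full $U_0$ of dimension $j$. Put $L_0=L(U_0)$; then $\dim L_0=2j$ by \eqref{L}. Let $A$ be an isotropic plane with $A\cap L_0=0$. Choose $j$ vectors orthogonal to $U_0+A$ which pair perfectly with $L_0/U_0$, and a small nondegenerate subspace containing them, $L_0$ and $A$. Adding vectors from its orthogonal complement, we can make their span isotropic. Doing this twice, with linearly independent added vectors, gives subspaces $U_1,U_2$ such that the sum $L_0+A+U_1+U_2$ is direct.

By \eqref{L}, the kernel of $R$ on $U_0+U_i$ is $(U_0+U_i)\cap L_0^\perp$. The subspace $U_i$ is a complement of it, hence is full. Two more applications of \eqref{L} give
$$L(A)\subseteq L(U_i+A)=L(U_i)+A\subseteq L_0+U_i+A,\qquad i=1,2.$$
Therefore $L(A)\subseteq L_0+A$.

Let $\cN_1$ be the real subspace orthogonal to $L_0$. It has codimension at most $4j$. Consider isotropic pairs $(a,b)$ whose $\cN_1$-components have a nondegenerate Gram matrix. They are dense among all isotropic pairs, and their span meets $L_0$ trivially. We have shown that the derivative of $R(a,b,a,b)$ vanishes when $a$ or $b$ moves in a direction of $\cN_1\otimes\C$ orthogonal to both. On each $SO(\cN_1\otimes\C)$-orbit, which is a Stiefel variety, these directions form a bracket generating distribution. So $R(a,b,a,b)$, and with it $W$, is $SO(\cN_1)$-invariant.

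An invariant tensor involves $\cN_1$ only through its metric. Hence $R=R_0+g\odot Q$ with $R_0$ supported on $\cN_1^\perp$. Finally, there are isotropic subspaces projecting onto $\cN_1^\perp\otimes\C$, so the codimension of $\ker R_0$ is $j$.
\end{proof}

\subsection{Structures with many solutions}

\begin{theorem}\label{reduction}
Let $M$ be not conformally flat, and assume that
\begin{equation}\label{threshold}
\dim\ker D_\la\geq\sv_\la(n+2)-(c+\tfrac14)\,\sv_\la^-(n).
\end{equation}
\begin{enumerate}
\item Let $M$ be Riemannian. Near each point of an open dense subset of $\{W\neq0\}$, it is conformal to the product of a manifold $M_0$ with a space form of curvature $-\ka$, and $\ker R_0=0$ on $TM_0$. If $d=0$, then $M_0$ is a surface. If $d>0$, then $\dim M_0=4$ and $\Ric=3\ka g_0$.
\item Let $M$ be Lorentzian. The wave in Lemma \ref{penrose} can be chosen as the product of a Euclidean space with a plane wave $g_S$, where $S$ is an invertible $m\times m$ matrix. If $d=0$, then $m=1$. If $d>0$, then $m=2$ and $\tr S=0$.
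\end{enumerate}
\end{theorem}

\begin{proof}
Consider a point where $s(g,o)$ is at least the right-hand side of \eqref{threshold}. By Proposition \ref{bound}(a), $\varrho(U)\leq c-1$ if $\dim U\leq20$, and \eqref{dagger} holds in the case of equality. A nonzero minor of size $c$ involves at most $4c\leq20$ vectors, so in fact $\varrho(U)\leq c-1$ for all $U$.

(1) Where $W\neq0$, Lemma \ref{support} gives $R=R_0+g\odot Q$. Put $\cN=\ker R_0$ and $\cD=\cN^\perp$, so that $\dim\cD\leq c-1$. A nonzero curvature tensor needs two dimensions, and a nonzero Ricci flat one needs four. By Proposition \ref{bound}(b), $R_0$ is Ricci flat if $d>0$. So $\dim\cD=c-1$ in both cases.

The stabilizer of $W$ is the sum of $\mathfrak{so}(\cN)$ and a subalgebra of $\mathfrak{so}(\cD)$. We restrict to the open dense set where its dimension is locally constant. There the stabilizers form a smooth bundle, and $\cN$ is an eigenbundle of their Casimir operator. So $\cN$, $R_0$ and $Q$ are smooth.

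For a section $z$ of $\cN$, let $T(a,z)$ be the $\cD$-component of $\na_az$. Then
$$(\na_aR_0)(z,\cdot,\cdot,\cdot)=-R_0(T(a,z),\cdot,\cdot,\cdot).$$
If $U$ contains $z$ and projects onto $\cD\otimes\C$, condition \eqref{dagger} says that $T(a,z)=\rho\,a^\cD$ for all $a\in U$. Taking $a\in\cN\otimes\C$, we see that $T$ vanishes on isotropic pairs in $\cN\otimes\C$. So $T|_{\cN\times\cN}=g\otimes H$ for some $H\in\cD$. Taking general $a$, we conclude that
$$T(a,z)=\rho(z)\,a^\cD+g(a,z)H$$
for a linear form $\rho$ on $\cN$.

It follows that the Weyl connection $\na_az+\Upsilon(a)z+\Upsilon(z)a-g(a,z)\Upsilon^\sharp$ with $\Upsilon=H^\flat-\rho$ preserves $\cN$, and hence $\cD$. Both distributions are thus integrable with umbilic leaves, i.e.\ we have a conformal product in the sense of \cite{BM}. Locally, $[g]$ contains a metric $g_1+e^{2f}g_2$, where $g_1,g_2$ are metrics on the two factors and $f$ is a function on their product.

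The curvature of this metric again has the form $R_0+g\odot Q$. Let $a,a',a''\in\cD$ and $z,z',z''\in\cN$ be coordinate fields. The Codazzi equations give $R(a,a',a'',z)=0$ and
$$R(z',z'',z,a)=\pm\bigl(g(z'',z)\,\partial_a\partial_{z'}f-g(z',z)\,\partial_a\partial_{z''}f\bigr).$$
The first equation implies $Q(a,z)=0$, and then the second implies $\partial_a\partial_zf=0$. So $[g]$ contains a Riemannian product. Its mixed sectional curvatures vanish, i.e.\ $Q(a,a)+Q(z,z)=0$ for unit vectors. Hence $Q$ is scalar on each factor, with opposite values. By Schur's lemma, the second factor has constant curvature $-\ka$, and $R_0$ is the tensor of Section \ref{s.prod}.

(2) Work on the axis of the wave from Lemma \ref{penrose}. Let $U=\C\partial_u\oplus U'$, where $U'$ is isotropic in the $x$-space. Then $\varrho(U)=1+\operatorname{rank}(S|_{U'})$ if $S|_{U'}\neq0$. Put $m=c-2$. Suppose that no eigenvalue of $S$ has multiplicity at least $n-2-m$. Then an orthonormal eigenbasis contains $m+1$ disjoint pairs $(a_k,b_k)$ such that the two eigenvalues in each pair differ. The vectors $a_k+ib_k$ give $\varrho(U)=c$, a contradiction.

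So, on a smaller interval and after the change \eqref{wavechange}, $S$ has constant nonzero rank at most $m$. If $d>0$, then $\tr S=0$ by Proposition \ref{bound}(b). In both cases the rank is exactly $m$.

Let $z\in\ker S\otimes\C$ be null, and choose $U'\ni z$ projecting onto $\operatorname{im}S\otimes\C$. Condition \eqref{dagger} with $a=\partial_u$, evaluated on $(\partial_u,e,\partial_u)$, gives $S'(z,e)=0$ for $e\in U'$. Since the rank is constant, $S'$ also vanishes on $\ker S\times\ker S$. Therefore $S'z=0$. Such vectors $z$ span $\ker S\otimes\C$, so $\ker S$ is constant.
\end{proof}

\section{Identification of the submaximal examples}\label{s.examples}

By Corollary \ref{compare}, it remains to maximize $k_C$ and $q_C$ over the products in Theorem \ref{reduction}. We show that the models maximize both at once.

\subsection{The small factor}\label{small}\

\vspace{1ex}
\underline{I.\ Riemannian signature.}
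Here the curvature of $C$ has the kernel $\spn(X,I)$.

\begin{proposition}\label{riem}
Let $M_0$ be as in Theorem \ref{reduction}(1). Then $C$ is tame. Its parallel vectors are spanned by $I$, and its parallel $2$-tensors by $g_C$ and $I\otimes I$. Moreover:
\begin{itemize}
\item[(a)] If $\dim M_0=2$, then $k_C\leq3$ and $q_C\leq5$. Both equalities hold at all points if and only if $M_0$ has constant curvature $4\ka$.
\item[(b)] If $\dim M_0=4$, then $k_C\leq8$ and $q_C=2$. The equality $k_C=8$ holds at all points if and only if $M_0$ is locally homothetic to $\C P^2$ or to its dual.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\na_wX=w$, every parallel subbundle of $\spn(X,I)$ lies in $\spn(I)$. This determines the parallel vectors. A parallel endomorphism $B$ preserves $\spn(X,I)$ and its orthogonal complement $TM_0$. Differentiating $BX=aX+bI$ along $TM_0$ gives $B=a$ on $TM_0$. The eigenvalue $a$ is constant, so the images of $B-a$ and of its transpose lie in $\spn(I)$. This determines the parallel $2$-tensors.

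A field $K\in\cK$ commutes with $X$ and rescales $I$ by a constant, which is zero if $\ka\neq0$. As $r^2=\langle X,I\rangle^2+\ka|X|^2$, the field $K$ projects to a Killing field of $M_0$, or to a homothety if $\ka=0$. If the projection vanishes, then $K\in\ker R$. In that case $\na K$ is a parallel $2$-form, so $K=0$. Conversely, Killing fields of $M_0$ lift to $\cK$.

A projected field vanishing at the base point is Killing, because $|R_0|\neq0$. It lies in the stabilizer of $R_0$. This stabilizer is $\mathfrak{so}(2)$ in dimension two. In dimension four it has dimension at most four, with equality only for $\mathfrak u(2)$. The bounds on $k_C$ follow. In the case of equality, the isotropy algebra contains a complex structure, which forces $\na R_0=0$ at the point. If this happens everywhere, $M_0$ is locally symmetric, with constant curvature in (a) and constant holomorphic curvature in (b).

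(a) By Lemma \ref{jacobi}(a), $If$ is a multiple of $\langle X,I\rangle$ for $f\in\cQ$. After subtracting a multiple of $|X|^2$, we thus have $f=r^2f_0$ with $f_0$ a function on $M_0$. For such functions, $f\in\cQ$ means that
\begin{equation}\label{third}
f_0'''+4\ka f_0'=0
\end{equation}
along unit speed geodesics of $M_0$. So $f_0$ is determined by its $2$-jet. If its $1$-jet vanishes, the last equation in \eqref{alpha} shows that every tangent vector is an eigenvector of its Hessian. The Hessian is then a multiple of $g_0$. Hence $q_C\leq1+3+1$.

Let $\ka_0\neq\ka$ be the Gauss curvature of $M_0$. Assume that $\ka_0$ is constant and $f_0$ is not. Along a geodesic of $C$ with angular momentum $\ell$, we have $r''=\ka\ell^2r^{-3}$. The unit normal to this geodesic in $TM_0$ is parallel, and it is an eigenvector of $S$ with the eigenvalue $(\ka_0-\ka)\ell^2r^{-4}$. By the last equation in \eqref{alpha}, the normal component of $\al$ is a constant multiple of $r$. It is nonzero for some geodesic, so the first equation gives $3\ka=\ka_0-\ka$. Conversely, if $\ka_0=4\ka$, then the constants and the three solutions of $\na df_0=-4\ka f_0g_0$ satisfy \eqref{third}, so $q_C=5$.

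For tameness, let $\ka_0$ be arbitrary again and assume $\na f-6K\in\ker R$. Then the gradient of $f_0$ is a homothety, so $\na df_0$ is a constant multiple of $g_0$. The Ricci identity gives $\ka_0\,df_0=0$, and \eqref{third} gives $\ka\,df_0=0$. Thus $f_0$ is constant, $\na f\in\ker R$, and Lemma \ref{jacobi}(b) applies.

(b) Now $C$ is Ricci flat. Let $f\in\cQ$ be real, $\al=\na f$ and $B=\na df$. Write $[\na_a,\na_b]\al_c=R_{abc}{}^e\al_e$. From $\na_{(a}B_{bc)}=0$ we get
\begin{equation}\label{nablaB}
\na_aB_{bc}=\tfrac13\bigl(R_{abc}{}^e+R_{acb}{}^e\bigr)\al_e.
\end{equation}
In particular, $B$ is divergence free and the Laplacian $\De f$ is constant. Put $T_{bc}=R_{abc}{}^eB^a{}_e$. The divergence of \eqref{nablaB} gives $\De B=\frac23T$. The divergence of $\na_aB_{bc}=\na_bB_{ac}+R_{abc}{}^e\al_e$ gives $\De B=2T$. Hence $\De B=0$.

By \eqref{alpha}, $(|\al|^2)'''=2\langle\al,\al'''\rangle+6\langle\al',\al''\rangle=0$. So $|\na f|^2\in\cQ$; compare the similar closure property of quadratic basic polynomials in \cite{MR}. Its Laplacian $2|B|^2$ is therefore constant, and
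$$0=\De|B|^2=2|\na B|^2.$$
By \eqref{nablaB}, $\na B$ is supported on $TM_0$, where the metric is definite. Thus $B$ is parallel and $q_C=2$. Also $\na f\in\ker R$, so $C$ is tame.
\end{proof}

\vspace{1ex}
\underline{II.\ Lorentzian signature.}
Here $\ka=0$ and $g_0=g_S$ is as in Theorem \ref{reduction}(2), with the base point on the axis.

\begin{proposition}\label{lor}
We have $p_C=2$, and the numbers of parallel symmetric and skew $2$-tensors depend only on $m$. The cone $C'$ of the model has $k_{C'}=2m+3$ and $q_{C'}\geq5$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] the complexified formal conformal structure of the product is that of the model;
\item[(b)] $C$ is tame, $k_C\leq2m+3$, $q_C\leq5$, and one of these inequalities is strict.
\end{itemize}
\end{proposition}

\begin{proof}
The forms $dr$ and $d(ru)$ are parallel and span an isotropic plane $\Pi_0$. The forms $\theta_i=r\,dx_i$ give a parallel orthonormal frame of $\Pi_0^\perp/\Pi_0$. The curvature is a constant multiple of $\sum S_{ik}(du\wedge\theta_i)\otimes(du\wedge\theta_k)$. It takes values in the parallel bundle $\mathfrak h=\Pi_0\wedge\Pi_0^\perp$ of Heisenberg algebras of dimension $2m+1$. Since $r\,du=d(ru)-u\,dr$ and $S$ is invertible, the curvature endomorphisms and their derivatives along $\partial_u$ generate $\mathfrak h$. So the parallel tensors are exactly the $\mathfrak h$-invariant ones, which proves the first claim.

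\emph{Killing fields.} The following description is close to that of the conformal symmetries of plane waves, cf.\ \cite{HS}. A field $K\in\cK$ acts linearly on $\spn(r,ru)$, so $Ku=w(u)$ is a polynomial of degree at most two. It acts on the frame $\theta_i$, modulo $\Pi_0$, by a constant skew matrix. Invariance of the curvature thus gives
\begin{equation}\label{w}
wS'+2w'S=[\Omega,S]
\end{equation}
with $\Omega$ constant and skew. Hence $w^4\tr S^2$ is constant. So the possible $w$ form a space of dimension at most one, and a nonzero $w$ does not vanish at the base point.

If $w=0$, then $\Omega=0$. After subtracting a multiple of
$$H=x\cdot\partial_x+2v\partial_v-r\partial_r+t\partial_t\in\cK,$$
the field $K$ annihilates $r$ and $ru$, and so $\na K\in\mathfrak h$. As $K=\na_XK$, the value of $\na K$ at one point determines $K$. Therefore $k_C\leq2m+3$, and equality implies that \eqref{w} has a solution with $w\neq0$. The fields $H$, $\partial_v$ and
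$$K_J=J\cdot\partial_x-\langle J',x\rangle\partial_v,\qquad J''=-SJ,$$
always lie in $\cK$. The model also has $u\partial_u-v\partial_v$, so $k_{C'}=2m+3$.

\emph{Quadratic functions.} Write $f\in\cQ$ as $r^2f_0(u,x,v,t/r)$. The field $H$ grades $\cQ$ by the weight of $f_0$, where $u,x,v,t/r$ have the weights $0,1,2,2$. If $f$ is independent of $t$, then $f\in\cQ$ means that $f_0$ is quadratic along the geodesics of $g_S$. In weight zero we get $f_0=1,u,u^2$.

In weight one, $f_0=\langle\al(u),x\rangle$, where $\langle\al,J\rangle$ is quadratic whenever $J''=-SJ$. That is, $\al$ satisfies \eqref{alpha}. Identify $\R^m$ with $\R$ or $\C$, so that $S\al=s\bar\al$ for a nonvanishing function $s$. The last equation in \eqref{alpha} shows that
\begin{equation}\label{quartic}
s\,\bar\al^4=3\al''\bar\al^3\quad\text{is constant.}
\end{equation}
So any two nonzero solutions are proportional, and the factor is real by $3\al''=s\bar\al$. The weight one part of $\cQ$ thus has dimension $q_1\leq1$. For the model, $s=-3/(4u^2)$ and $\al=u^{1/2}$ is a solution. Together with $|X|^2=2rt$, this gives $q_{C'}\geq5$.

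Assume that $q_1<m$. In weight two,
$$f_0=a(u)v+\tfrac12\langle A(u)x,x\rangle+b(u)t/r,\qquad K_Jf_0=\langle AJ-aJ',x\rangle.$$
The map $J\mapsto AJ-aJ'$ has rank at most $q_1<m$. The values $J(u),J'(u)$ are arbitrary, so $a=0$. The kernel of the map has dimension greater than $m$, so the values of its elements span $\R^m$ for generic $u$. Hence $A=0$. By Lemma \ref{jacobi}(a), $b$ is affine. Since $u|X|^2\notin\cQ$, it is constant.

In weights at least three, $f$ is independent of $t$ by Lemma \ref{jacobi}(a). By induction on the weight, it is killed by all $K_J$, and hence by their commutator $\partial_v$. So it vanishes. We have proved that $q_C=4+q_1$ if $q_1<m$.

In this case $C$ is also tame. Every $f\in\cQ$ is $r^2\langle\al,x\rangle$ plus a function with parallel Hessian. Suppose that $\na f-6K\in\ker R$. Along the axis $K$ is a Jacobi field, and its $x$-component is $\al/6$. Then $\al''=-S\al$, which together with \eqref{alpha} gives $\al=0$. So Lemma \ref{jacobi}(b) applies.

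\emph{The remaining cases.} We have obtained (b) unless $q_1=1$ and either $m=1$, or $m=2$ and $k_C=7$. If $m=1$, then \eqref{quartic} shows that $w:=\al^2$ is a polynomial of degree at most two.

If $m=2$, take $w>0$ from \eqref{w} and put $\vartheta=\int du/w$. Then $s=s_0w^{-2}e^{i\gamma\vartheta}$ with constants $s_0\in\C$ and $\gamma\in\R$. By \eqref{quartic}, $\al$ is a constant multiple of $w^{1/2}e^{i\gamma\vartheta/4}$. Since $w$ is quadratic, $\al''$ is a constant multiple of $w^{-2}\al$. Comparing the phases in $3\al''=s\bar\al$ gives $\gamma=0$. After a constant rotation, we may take $\al=w^{1/2}$.

In both cases,
$$s=\frac{3\al''}{\al}=-\frac34\cdot\frac{w'^2-2ww''}{w^2},$$
so the discriminant of $w$ is nonzero. A complex M\"obius transformation sending the zeros of $w\partial_u$ to $0$ and $\infty$ takes $s\,du^2$ to $-\frac34u^{-2}du^2$. By \eqref{wavechange}, this is case (a).
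\end{proof}

\subsection{Submaximal dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
The models are products as in Section \ref{s.prod}, with $\ka=1$ in Riemannian and $\ka=0$ in Lorentzian signature. Their cones are Ricci flat if $d>0$. By Propositions \ref{riem} and \ref{lor}, they have $N+p_C=n+2-c$. So \eqref{twoterms} gives
$$\mathfrak M_\la(n)=\sv_\la(n+2-c)+O(n^{|\la|-2}).$$
By \eqref{branch}, this exceeds the right-hand side of \eqref{threshold} for large $n$. The models are not conformally flat, so $\mathfrak S_\la(n)\geq\mathfrak M_\la(n)$.

Let $M$ attain $\mathfrak S_\la(n)$. Theorem \ref{reduction} provides a product $g$, with cone $C$, such that $\mathfrak S_\la(n)\leq s(g,o)$. In case (a) of Proposition \ref{lor} we have $s(g,o)=\mathfrak M_\la(n)$. In all other cases, Corollary \ref{compare} applies to $g$ and the model $g'$, with $k_C\leq k_{C'}$ and $q_C\leq q_{C'}$. This proves (3).

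Let $\la$ be generic. If one of the last two inequalities were strict, the corollary would give $s(g,o)<\mathfrak M_\la(n)$ for large $n$, a contradiction. In Lorentzian signature we are therefore in case (a). In Riemannian signature, both equalities hold at every point of the product neighbourhood. By Proposition \ref{riem}, $g$ is then locally homothetic to the model or to its dual. These two have the same complexified conformal structure, so $s(g,o)=\mathfrak M_\la(n)$. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ckt}]
The diagram $(k,k)$ is generic, so we have to count solutions on $S^2(4)\times H^{n-2}$. The cone splits off the line spanned by $I$. We may thus use the cone $dr^2+r^2g_0$ over $S^2(4)$, with $N=n-1$. The solutions form a finite-dimensional representation of $SO_0(n-2,1)$. They are therefore polynomial along $H^{n-2}$, and \eqref{gauss} and \eqref{star} apply.

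For $\mu=(k-i,k-i-e)$, condition \eqref{star} reads $\varphi(\xi(\tau);Z)=(a+b\tau)^i\psi(Z)$, where $\psi$ is a constant form of degree $e$ on $\Pi$. Then $h=\psi(X)$ is the Taylor coefficient of order $i$ of $\varphi$ at $Z=X$. It is a symmetric $i$-tensor on $S^2(4)$, and along each geodesic with arc length $\vartheta$ it is a form of degree $e$ in $\cos\vartheta,\sin\vartheta$. Conversely, such an $h$ determines $\psi$ through its derivatives along geodesics, and $F=\De_1^{\mu_1}\psi(Z)$ is a solution. The geodesics close after length $\pi$, so $e=2j$ is even.

View $h$ as a function on the unit tangent bundle $SO(3)$. Its weights under rotation of the fibres lie in $\{i,i-2,\dots,-i\}$. Its weights under the geodesic flow, which is a rotation about a perpendicular axis, lie in $[-j,j]$. By the Peter--Weyl theorem, the representation of dimension $2b+1$ occurs as many times as it contains independent vectors with these two properties.

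Realize this representation by binary forms of degree $2b$ in $z_0,z_1$. The two bounds on the weights mean divisibility by $(z_0z_1)^{\max(b-i,0)}$ and by $(z_0^2-z_1^2)^{\max(b-j,0)}$. The quotient has degree $2\ell$, where $\ell=\min\{b,i,j,i+j-b\}$. The parity condition makes the quotient odd in $z_1$ if $i-b$ is positive and odd, and even otherwise. This leaves $\ell+\chi_{i-b}$ dimensions for $b\leq i+j$, and none for larger $b$.

For $k=2$, the sum is $\sv_{(2,2)}(n-1)+4\sv_{(2)}(n-1)+3\sv_{(1,1)}(n-1)+6$, which is the stated polynomial.
\end{proof}

\section{Concluding comments and open questions}

The ratio $4$ of the curvatures and the coefficient $\frac34$ in the plane waves have a common origin. Both are forced by equations \eqref{alpha}, i.e.\ by the existence of a quadratic function on the cone whose Hessian is not parallel. Conformal Killing fields do not detect these constants, since $q_C$ does not enter Proposition \ref{mult} for $\la=(1,1)$.

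Theorem \ref{main} is a result for high dimensions, and we have not estimated $n_0(\la)$. Exceptions in low dimensions should be expected: for conformal Killing fields, $\C P^2$ and $\C P^3$ are better than products of two space forms \cite{DT}. Is $S^2(4)\times H^{n-2}$ submaximal for conformal Killing tensors of every valence $k\geq2$ in every dimension $n\geq4$?

On the walls $\la_1=\la_2$ and $\la_0=\la_1=\la_2+1$, Theorem \ref{reduction} still applies, but several products can agree in the first three terms. For $|\la|\geq3$ we do not decide between them; this requires solving \eqref{star} with $|\nu|\geq3$. In Lorentzian signature we control only Penrose limits, so the uniqueness of the extremals remains open. Finally, our argument uses the polynomial growth of $\sv_\la(n)$ and does not cover operators on spinor bundles.

\begin{thebibliography}{99}

\bibitem{BEG} T.\ N.\ Bailey, M.\ G.\ Eastwood and A.\ R.\ Gover, Thomas's structure bundle for conformal, projective and related structures. {\em Rocky Mountain J.\ Math.}, 24:1191--1217, 1994.

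\bibitem{BM} F.\ Belgun and A.\ Moroianu, Weyl-parallel forms, conformal products and Einstein--Weyl manifolds. {\em Asian J.\ Math.}, 15, 2011.

\bibitem{BFP} M.\ Blau, J.\ Figueroa-O'Farrill and G.\ Papadopoulos, Penrose limits, supergravity and brane dynamics. {\em Class.\ Quantum Grav.}, 19, 2002.

\bibitem{BFW} M.\ Blau, D.\ Frank and S.\ Weiss, Fermi coordinates and Penrose limits. {\em Class.\ Quantum Grav.}, 23, 2006.

\bibitem{BCEG} T.\ Branson, A.\ \v Cap, M.\ Eastwood and A.\ R.\ Gover, Prolongations of geometric overdetermined systems. {\em Int.\ J.\ Math.}, 17:641--664, 2006.

\bibitem{CD} D.\ M.\ J.\ Calderbank and T.\ Diemer, Differential invariants and curved Bernstein--Gelfand--Gelfand sequences. {\em J.\ Reine Angew.\ Math.}, 537:67--103, 2001.

\bibitem{CSS} A.\ \v Cap, J.\ Slov\'ak and V.\ Sou\v cek, Bernstein--Gelfand--Gelfand sequences. {\em Ann.\ of Math.}, 154:97--113, 2001.

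\bibitem{DT} B.\ Doubrov and D.\ The, Maximally degenerate Weyl tensors in Riemannian and Lorentzian signatures. {\em Diff.\ Geom.\ Appl.}, 34:25--44, 2014.

\bibitem{Ge} R.\ Geroch, Limits of spacetimes. {\em Comm.\ Math.\ Phys.}, 13:180--193, 1969.

\bibitem{GW} R.\ Goodman and N.\ R.\ Wallach, {\em Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem{GL} A.\ R.\ Gover and F.\ Leitner, A sub-product construction of Poincar\'e--Einstein metrics. {\em Int.\ J.\ Math.}, 20, 2009.

\bibitem{GST} A.\ R.\ Gover, D.\ Snell and A.\ Taghavi-Chabert, Distinguished curves and integrability in Riemannian, conformal, and projective geometry. arXiv:1806.09830.

\bibitem{GZ1} J.\ Gregorovi\v c and L.\ Zalabov\'a, First BGG operators on homogeneous conformal geometries. {\em Class.\ Quantum Grav.}, 40:065010, 2023.

\bibitem{GZ2} J.\ Gregorovi\v c and L.\ Zalabov\'a, Irreducible Killing and conformal Killing tensors on homogeneous plane waves. arXiv:2505.07368.

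\bibitem{HMS} K.\ Heil, A.\ Moroianu and U.\ Semmelmann, Killing and conformal Killing tensors. arXiv:1512.03734.

\bibitem{HS} J.\ Holland and G.\ Sparling, Sachs equations and plane waves II: Isometries and conformal isometries. arXiv:2405.12748.

\bibitem{KT} B.\ Kruglikov and D.\ The, The gap phenomenon in parabolic geometries. {\em J.\ Reine Angew.\ Math.}, 723:153--215, 2017.

\bibitem{MN} V.\ S.\ Matveev and Y.\ Nikolayevsky, Killing tensors on reducible spaces. arXiv:2401.07620.

\bibitem{MR} R.\ A.\ E.\ Mendes and M.\ Radeschi, Singular Riemannian foliations and their quadratic basic polynomials. {\em Transform.\ Groups}, 25, 2020.

\bibitem{Pe} R.\ Penrose, Any space-time has a plane wave as a limit. In {\em Differential Geometry and Relativity}, 271--275, Reidel, 1976.

\bibitem{SG} J.\ \v Silhan and J.\ Gregorovi\v c, The gap phenomenon for conformally related Einstein metrics. arXiv:2401.03909.

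\end{thebibliography}
\end{document}
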